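\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Polar perturbations and stability of the generalized Schwarzschild-de Sitter
black hole of $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gravitational perturbations of the generalized Schwarzschild-de Sitter black hole of $f(R)$ gravity, including the polar sector, in which the metric is coupled to the scalaron. For any static spherical vacuum black hole with two horizons and monotonic $df/dR$, we write the polar potential energy as two squares plus one explicit remainder. This gives a pointwise stability criterion that does not require the function $f$ to be known. The generalized solution, with parameters $M$, $\eta$ and $A$, satisfies the criterion throughout its de Sitter-type regime. Hence all its gravitational quasinormal modes with $l\geq2$ are damped. The two lowest multipoles behave differently. For $M/\eta\leq1/50$ a growing dipole mode exists exactly when $A$ lies below a threshold, which tends to $31.9\,M/\eta$ for small $M/\eta$. The monopole is always unstable, and at fixed $A$ it has $(\sqrt7/2\pi)\ln(\eta/M)+O(1)$ growing modes. The black hole is therefore unstable, and its growing modes are confined to $l=0$ and $l=1$. All results are obtained analytically.
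\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{SN} has motivated many extensions of general relativity. Among the simplest is $f(R)$ gravity \cite{Bu,Rev}, whose Lagrangian is a nonlinear function of the Ricci scalar. Besides the graviton it propagates a scalar, the scalaron, which is represented by $F=df/dR$.

The theory has static black holes on which $F$ is not constant. Multam\"aki and Vilja \cite{MV} found an exact family in which $F$ is linear in the radius and the Schwarzschild-de Sitter metric acquires a linear and a logarithmic term. Its accretion disks were studied in \cite{PKH}. Such a solution can describe an astrophysical object only if it is stable, and its quasinormal modes (QNMs) \cite{QN} then determine its ringdown.

Gogoi, Chaudhary and Harko \cite{GCH} recently computed QNMs of this black hole with the WKB and Mashhoon approximations. They treated test scalar and electromagnetic fields and axial perturbations, and found damped modes for the parameters that they sampled. They left open the polar sector, where the scalaron couples to the metric, noting that it is difficult to separate the two without choosing $f$.

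On backgrounds of constant curvature the scalaron obeys an equation of its own \cite{MMS,LT}. For nonconstant $F$, the quadratic action and the local conditions against ghosts and gradient instabilities are given in \cite{MS,KMS}, and odd-parity conditions for particular solutions in \cite{NN}. These local conditions do not exclude growing modes. In the equivalent Einstein-scalar theory, axial mode stability holds for every scalar potential \cite{ABS,JRR}. The radial perturbation equation is also known \cite{BFZ}, and de Sitter black holes with double-well scalar hair were found numerically to be radially unstable \cite{TMN}. The work closest to ours is that of Jansen, Rostworowski and Rutkowski \cite{JRR}. They reduced the polar sector to coupled wave equations with a symmetric potential matrix, but their stability theorem for Einstein-scalar black holes does not cover that sector. The standard tool for such a proof is the $S$-deformation \cite{KI}, in its matrix form \cite{KT}. The difficulty is to find a suitable matrix.

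The aim of the present paper is to settle the polar problem left open in \cite{GCH}. We find an explicit matrix deformation, valid for every $f$, which reduces the stability of a multipole $l\geq2$ to one sufficient inequality on the background, Eq.~(\ref{crit}). The inequality can hold even if the black hole is radially unstable. We verify it for all $l\geq2$ and all parameter values in the de Sitter-type regime considered in \cite{GCH}. This is our main result. The same identity yields a sharp threshold for a dipole instability and the number of growing monopole modes. We also correct the axial potential of \cite{GCH}.

The paper is arranged as follows. Section~\ref{sec2} describes the background. The master equations and the factorization of the polar potential are derived in Section~\ref{sec3}. The modes are analyzed in Section~\ref{sec4} and the time evolution in Section~\ref{sec5}. Section~\ref{sec6} summarizes the results and their limits. We set Newton's constant and the speed of light to one.

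\section{Schwarzschild-de Sitter type solution in $f(R)$ gravity}\label{sec2}

\subsection{Vacuum field equations in the Einstein frame}

Where $F>0$ and $d^2f/dR^2\neq0$, the invertible substitution
\begin{equation}
\tilde g_{\mu\nu}=Fg_{\mu\nu},\qquad \phi=\frac{\sqrt3}{2}\ln F,\qquad V=\frac{RF-f}{2F^2}
\end{equation}
turns the vacuum equations of $f(R)$ gravity into \cite{Rev}
\begin{equation}\label{ES}
\tilde R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu},\qquad \tilde\Box\phi=\tfrac12V_\phi .
\end{equation}
Linear perturbations in the two frames therefore correspond one to one. We write a static solution as
\begin{equation}
d\tilde s^2=-N\,dt^2+\frac{du^2}{N}+\rho^2d\Omega^2 .
\end{equation}
A prime denotes $d/du$, a dot denotes $\partial/\partial t$, and the subscripts $r$ and $x$ denote derivatives. The tortoise coordinate, $dx=du/N$, is the same in both frames. Equations~(\ref{ES}) become
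\begin{equation}\label{bg}
\rho''=-\rho\phi'^2,\quad (\rho^2N')'=-2\rho^2V,\quad (N\rho\rho')'=1-\rho^2V,\quad 2(\rho^2N\phi')'=\rho^2V_\phi .
\end{equation}

We consider a region $u_h<u<u_c$, with $N>0$, bounded by a nondegenerate event horizon and a nondegenerate cosmological horizon. We assume that the background is smooth and that $\phi'\neq0$ on the closed interval. Put $G=N/\rho^2$. The two middle equations in (\ref{bg}) give $(\rho^4G')'=-2$, so that
\begin{equation}\label{w}
\rho^4G'=-2w,\qquad w=u-u_{\rm ph}.
\end{equation}
Since $G$ vanishes on both horizons, the photon sphere $u_{\rm ph}$ lies between them. With $v=\rho'/\rho$ we have
\begin{equation}\label{id}
v'=-v^2-\phi'^2,\qquad N'=2vN-\frac{2w}{\rho^2},\qquad N''=2N(v^2-\phi'^2)-\frac{2}{\rho^2}.
\end{equation}

For a multipole $l$ we define
\begin{equation}\label{D}
L=l(l+1),\qquad \lambda=L-2,\qquad D=L-2wv,\qquad\text{so that}\quad D'=v(\lambda-D)+2w\phi'^2 .
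\end{equation}
The function $\rho$ is concave, and hence $0<\rho(u_{\rm ph})\leq\rho-w\rho'$. Thus $wv<1$, and $D>\lambda\geq0$ for every $l\geq1$.

\subsection{Horizons and curvature of the static region}

The solution of \cite{MV,PKH,GCH} has $ds^2=-h\,dt^2+dr^2/h+r^2d\Omega^2$ and, up to the normalization of $f$, $F=1+r/\eta$, with $M,\eta,A>0$. Unless $\eta$ is displayed, we measure lengths in units of $\eta$ and write $\eps=M/\eta$. Then
\begin{equation}\label{h}
F=1+r,\qquad h=1+3\eps-\frac{2\eps}{r}-(1+6\eps)r+r^2\left[1+(1+6\eps)\ln\frac{AF}{r}\right],
\end{equation}
and the Einstein frame quantities are
\begin{equation}\label{fam}
u=r+\frac{r^2}{2},\quad \rho=r\sqrt F,\quad N=Fh,\quad \phi'=\frac{\sqrt3}{2F^2},\quad v=\frac{2+3r}{2rF^2},\quad 2w=r^2+2r-6\eps .
\end{equation}
Integrating Eq.~(\ref{w}) gives
\begin{equation}\label{G}
G=\frac{h}{r^2}=\Gamma+\int_r^\infty\frac{s^2+2s-6\eps}{s^4(1+s)}\,ds,\qquad \Gamma=1+(1+6\eps)\ln A .
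\end{equation}
Thus $G$ rises from $-\infty$ to a single maximum at $r_{\rm ph}=\sqrt{1+6\eps}-1<3\eps$, and then falls to $\Gamma$. There are two horizons $r_h<r_c$ exactly when
\begin{equation}\label{range}
A_N<A<A_{\rm crit}=e^{-1/(1+6\eps)},
\end{equation}
where $A_N$ is the Nariai value, defined by $G(r_{\rm ph})=0$. This is the de Sitter-type regime of \cite{GCH}, and we work in it throughout. The parameter $A$ only adds a constant to $G$.

We need a lower bound on $r_h$. Since $G(r_h)=0$ and $\Gamma<0$, the integral in Eq.~(\ref{G}) is positive at $r=r_h$. Its numerator is negative for $s<r_{\rm ph}$ and positive for $s>r_{\rm ph}$. Replacing $1+s$ by $1+r_{\rm ph}$ therefore increases the integrand everywhere, and we obtain $r_h^{-1}+r_h^{-2}-2\eps r_h^{-3}>0$. Hence
\begin{equation}\label{rh}
2\eps<r(1+r)\qquad\text{for all } r\geq r_h .
\end{equation}

The Ricci scalar $R=[2-(r^2h)_{rr}]/r^2$ has the derivative
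\begin{equation}
R_r=\frac{2}{r^3}\left(\frac{1+6\eps}{F^3}-1\right),
\end{equation}
which is negative for $r\geq r_h$ by Eq.~(\ref{rh}). So $f$ is a single-valued analytic function of $R$ on the static region, and the passage to the Einstein frame is legitimate. This function is held fixed when the solution is perturbed. Note that $d^2f/dR^2=F_r/R_r<0$, the sign associated with the Dolgov-Kawasaki instability \cite{DK}. As we shall see, this sign does not by itself decide which multipoles grow.

\section{Perturbations of the $f(R)$ black hole spacetime}\label{sec3}

\subsection{Axial gravitational perturbations}

Axial perturbations leave $\phi$ unchanged. For $l\geq2$ they obey \cite{ABS,JRR}
\begin{equation}\label{ax}
\ddot\psi-\psi_{xx}+V_{\rm ax}\psi=0,\qquad V_{\rm ax}=\lambda G+\rho\left(\frac1\rho\right)_{xx},
\end{equation}
and the axial dipole carries no waves. The potential energy is
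\begin{equation}\label{Qax}
Q_{\rm ax}=\int\left(N|(\rho\psi)'|^2+\lambda|\psi|^2\right)\frac{du}{\rho^2}.
\end{equation}

The potential $V_g$ of \cite{GCH} is Eq.~(\ref{ax}) with $\rho$ replaced by $r$ in the last term. It results from discarding the axial perturbation of the effective source, which does not vanish when $F$ varies. Explicitly,
\begin{equation}\label{axcorr}
V_{\rm ax}=V_g+\frac{h}{\eta+r}\left[\frac hr-\frac{h_r}{2}+\frac{3h}{4(\eta+r)}\right].
\end{equation}
At fixed $M$, $A$ and $r$ we have $\rho=u+O(\eta^{-2})$ and $N=1-2M/\rho+O(\eta^{-2}\ln\eta)$. Therefore $V_{\rm ax}$ differs from the Regge-Wheeler potential only at order $\eta^{-2}\ln\eta$. The deviation of order $1/\eta$ contained in $V_g$ is not present in the theory.

\subsection{Polar gravitational perturbations}

We now rederive the master equations of \cite{JRR} in a form suited to factorization. In the Regge-Wheeler gauge \cite{RWZ}, with $Y=P_l(\cos\theta)$,
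\begin{equation}\label{RW}
\delta(d\tilde s^2)=\left(NH\,dt^2+2\dot J\,dt\,du+\frac HN\,du^2+\rho^2K\,d\Omega^2\right)Y,\qquad \delta\phi=\varphi Y .
\end{equation}
The appearance of the same $H$ in two places follows from the trace-free angular equation for $l\geq2$. For $l=1$ it is a gauge condition. Write $\cL y=\rho^{-2}(\rho^2Ny')'$. The $t\theta$, $tu$, $u\theta$ and $uu$ Einstein equations and the scalar equation are
\begin{align}
(NJ)'&=H+K,\label{e1}\\
K'&=vH-\frac{w}{\rho^2N}K+\frac{L}{2\rho^2}J-2\phi'\varphi,\label{e2}\\
\ddot J&=(NH)'-NK'-4N\phi'\varphi,\label{e3}\\
\frac{\ddot K}{N}-v\ddot J&=\frac{N'}{2}K'+\left(\frac{L}{2\rho^2}-Nv^2+N\phi'^2\right)H-\frac{\lambda K}{2\rho^2}-2N\phi'\varphi'+(V_\phi-4Nv\phi')\varphi,\label{e4}\\
\frac{\ddot\varphi}{N}&=\cL\varphi-\left(\frac{L}{\rho^2}+\frac12V_{\phi\phi}+4N\phi'^2\right)\varphi-N(\phi''+2v\phi')H.\label{e5}
\end{align}
The first two have been integrated once in time, which loses nothing at nonzero frequency. The last two have been simplified with Eq.~(\ref{e3}).

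We introduce new amplitudes $p$, $\chi$ and $m$ by
\begin{equation}\label{sub}
NJ=2m+2wp,\qquad K=Lp+2vm,\qquad \varphi=\chi+\phi'm .
\end{equation}
This is invertible for $l\geq1$, because $K-vNJ=Dp$. Equations~(\ref{e1}) and (\ref{e2}) give
\begin{equation}\label{Hm}
H=2m'-2vm+2wp'-\lambda p,\qquad m=\rho^2N(p'+\vartheta),\qquad \vartheta\equiv\frac{\lambda vp+2\phi'\chi}{D}.
\end{equation}
Eliminating $K'$ from Eq.~(\ref{e4}) by Eq.~(\ref{e2}), and using Eqs.~(\ref{bg}), (\ref{id}) and (\ref{Hm}), we find
\begin{align}
\frac{D\ddot p}{N}={}&\frac{D}{\rho^2}m'-N(\lambda vp'+2\phi'\chi')-\left[\frac{wD}{\rho^2}+N(\lambda v+2w\phi'^2)\right]\vartheta\nonumber\\
&-\lambda\left(\frac{D+L}{2\rho^2}+N\phi'^2\right)p+(2N\phi''+N'\phi')\chi .\label{i1}
\end{align}
Next we insert Eqs.~(\ref{e3}) and (\ref{e5}) into $\ddot\chi=\ddot\varphi-\frac12N\phi'\ddot J+w\phi'\ddot p$. The terms in $m'$ and $m''$ cancel. In the coefficient of $m$ we remove $V_{\phi\phi}$ with the derivative of the last equation in (\ref{bg}), and obtain
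\begin{align}
\frac{\ddot\chi}{N}={}&\cL\chi-\left(\frac{L}{\rho^2}+\frac12V_{\phi\phi}+2N\phi'^2\right)\chi+N\left[2w\phi''+(2wv-\lambda)\phi'\right]\vartheta\nonumber\\
&+\lambda\left(N\phi''+2vN\phi'+\frac12N'\phi'\right)p+w\phi'\left(\frac{\ddot p}{N}-\cL p\right).\label{i2}
\end{align}
On substituting for $m$ and $\vartheta$ and using Eq.~(\ref{D}), the coefficients combine into total derivatives:
\begin{align}
\frac{\ddot p}{N}&=\cL p-\left[\frac{\lambda}{\rho^2}-2\lambda\left(\frac{Nv}{D}\right)'\right]p+4\left(\frac{N\phi'}{D}\right)'\chi,\label{m1}\\
\frac{\ddot\chi}{N}&=\cL\chi-\left[\frac{L}{\rho^2}+\frac12V_{\phi\phi}+4N\phi'^2-4\left(\frac{wN\phi'^2}{D}\right)'\right]\chi+L\lambda\left(\frac{N\phi'}{D}\right)'p .\label{m2}
\end{align}
After a rescaling of $p$, these potentials agree with Eqs.~(3.12)--(3.14) of \cite{JRR} in four dimensions without a Maxwell field.

Conversely, take a solution of Eqs.~(\ref{m1}) and (\ref{m2}) with nonzero frequency, and define the perturbation by Eqs.~(\ref{sub}) and (\ref{Hm}). Then Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{e4}) hold. Let $e$ be the right side of Eq.~(\ref{e3}) minus its left side, and let $\cG^\mu{}_\nu$ be the residual of the Einstein equations. We have $\cG^u{}_\theta=\frac12e\,\partial_\theta Y$ and $\cG^u{}_u=-veY$, and the residual of the scalar equation is $-\frac12\phi'eY$. The $t$ and $\theta$ components of the Bianchi identity give $\cG^t{}_t=0$ and $\cG^\theta{}_\theta=-(\rho^2e)'Y/(2\rho^2)$. Its $u$ component then reduces to $De=0$. Hence $e=0$, and all the linearized equations are satisfied.

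\subsection{Factorization of the polar potential}

In terms of $\Phi=(\frac12\sqrt{L\lambda}\,p,\ \chi)^T$, the master equations read
\begin{equation}\label{master}
\ddot\Phi=N(\cL\Phi-\sW\Phi)
\end{equation}
with a real symmetric matrix $\sW$. Suppose first that $v\neq0$, and define
\begin{equation}
z=\frac{\phi'}{v},\quad \zeta=\frac{z'}{z},\quad n=vz^2,\quad b=\begin{pmatrix}\sqrt\lambda\\ \sqrt L\,z\end{pmatrix},\quad \sC=\frac vD\,bb^T,\quad \sP=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
Since $Ln/D=n+2w\phi'^2/D$, Eqs.~(\ref{m1}) and (\ref{m2}) give
\begin{equation}\label{W1}
\sW=\frac{\lambda}{\rho^2}+W_s\sP-2(N\sC)',\qquad W_s=\frac{2}{\rho^2}+\frac12V_{\phi\phi}+4N\phi'^2+2(Nn)' .
\end{equation}

Two identities simplify this matrix. The first removes the scalar potential. With $j=\phi''/\phi'=\zeta-v-n$, the derivative of the last equation in (\ref{bg}) is
\[
\tfrac12V_{\phi\phi}=N(j'+j^2+2vj+2v')+2N'(j+v)+N'' .
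\]
By Eq.~(\ref{id}), $W_s=N(j'+j^2+2vj+2n')+2N'\zeta$. Using $v'=-v(v+n)$ and $n'=n(2\zeta-v-n)$, we get
\begin{equation}\label{Ws}
W_s=N(\zeta'+\zeta^2)+2N'\zeta .
\end{equation}
The second identity is a Riccati equation for $\sC$. We have $(D/v)'=L(1+z^2)-2=b^Tb$ and $b'=\zeta\sP b$, so that
\begin{equation}\label{Ric}
\sC'=\zeta(\sP\sC+\sC\sP)-\sC^2 .
\end{equation}

Now define
\begin{equation}\label{S}
\sS=\zeta\sP-\sC=k\sP-\frac1D\begin{pmatrix}\lambda v&\sqrt{L\lambda}\,\phi'\\ \sqrt{L\lambda}\,\phi'&2w\phi'^2\end{pmatrix},\qquad k=\frac{(\rho\phi')'}{\rho\phi'} .
\end{equation}
Equation~(\ref{Ric}) gives $\sS'+\sS^2=(\zeta'+\zeta^2)\sP-2\sC'$. Together with Eqs.~(\ref{W1}) and (\ref{Ws}), this shows that $\sW=\lambda/\rho^2+N(\sS'+\sS^2)+2N'\sS$. Since $2\rho^2N'=(\rho^2N)'-2w$, we arrive at
\begin{equation}\label{fact}
\rho^2\sW=(\rho^2N\sS)'+\rho^2N\sS^2+\lambda-2w\sS .
\end{equation}
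The second form of $\sS$ in Eq.~(\ref{S}) is smooth on the closed interval. As $\rho$ is strictly concave, $v$ has at most one zero, and Eq.~(\ref{fact}) holds there too by continuity.

The potential energy of Eq.~(\ref{master}) is $Q=\int\rho^2(N|\Phi'|^2+\Phi^\dagger\sW\Phi)\,du$. We insert Eq.~(\ref{fact}) and integrate by parts. For bounded $\Phi$ there are no boundary terms, because $N$ vanishes on the horizons. Using $\lambda+2w\lambda v/D=L\lambda/D$, we obtain
\begin{equation}\label{Q}
\boxed{\;Q=\int_{u_h}^{u_c}\left[\rho^2N\,|\Phi'-\sS\Phi|^2+\frac1D\left|\sqrt{L\lambda}\,\Phi_1+2w\phi'\Phi_2\right|^2+(\lambda-2wk)\,|\Phi_2|^2\right]du\;}
\end{equation}
The two channels remain coupled, but the coupling now lies inside the two squares.

\section{Quasinormal modes}\label{sec4}

For time dependence $e^{-i\omega t}$, the function $\Psi=\rho\Phi$ obeys
\begin{equation}\label{schr}
-\Psi_{xx}+\left(\frac{\rho_{xx}}{\rho}+N\sW\right)\Psi=\omega^2\Psi .
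\end{equation}
The potential is smooth and decays exponentially as $x\to\pm\infty$. A QNM is a nonzero solution with $\Psi\simeq c_\pm e^{\pm i\omega x}$ at the two ends. If ${\rm Im}\,\omega>0$, it is square integrable and
\begin{equation}\label{ray}
\omega^2\int|\Psi|^2dx=Q[\Phi].
\end{equation}
Growing modes therefore have $\omega=i\Omega$ with $\Omega>0$. By the variational principle, one exists exactly when $Q$ takes a negative value. Trial functions need not vanish on the horizons, since a cutoff spread over an $x$ interval of length $X$ changes $Q$ by $O(1/X)$.

\subsection{The multipoles $l\geq2$}

Suppose that $l\geq2$ and that, throughout the static region,
\begin{equation}\label{crit}
(l-1)(l+2)\geq2wk=2(u-u_{\rm ph})\frac{d}{du}\ln|\rho\phi'| .
\end{equation}
Then $Q\geq0$ by Eq.~(\ref{Q}), and Eq.~(\ref{ray}) excludes ${\rm Im}\,\omega>0$. For real $\omega\neq0$, the constancy of ${\rm Im}(\Psi^\dagger\Psi_x)$ gives $\omega(|c_+|^2+|c_-|^2)=0$, so the solution vanishes. For $\omega=0$ we have $Q=0$. Near the photon sphere $\lambda-2wk>0$, so the last two terms of Eq.~(\ref{Q}) force $\Phi=0$ there, and hence everywhere. We have thus established a general criterion.

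\medskip
\noindent\textbf{Result 1.} \emph{Consider a static spherical vacuum black hole of any $f(R)$ theory, with nondegenerate event and cosmological horizons, and with $F>0$, $F'\neq0$ and $d^2f/dR^2\neq0$ on the closed static region. If Eq.~(\ref{crit}) holds for a given $l\geq2$, every polar QNM of that multipole has ${\rm Im}\,\omega<0$.}
\medskip

The criterion can be evaluated from the metric and $F(r)$ alone. For $ds^2=-e^\nu dt^2+e^\beta dr^2+r^2d\Omega^2$,
\begin{equation}
2wk=e^{-\beta}(2-r\nu_r)\,r\frac{d}{dr}\ln\left|r\,e^{-(\nu+\beta)/2}F^{-3/2}F_r\right| .
\end{equation}
For the solution (\ref{h}), both the logarithm and the parameter $A$ drop out:
\begin{equation}
2wk=\frac{(r^2+2r-6\eps)(2-r)}{2r(1+r)^2}.
\end{equation}
For $r\leq2$ we discard the term in $\eps$, which is not positive. For $r>2$ we use $6\eps<3r(1+r)$ from Eq.~(\ref{rh}). This gives
\begin{equation}
2wk\leq\frac{4-r^2}{2(1+r)^2}<2\quad(r\leq2),\qquad 2wk<\frac{(2r+1)(r-2)}{2(1+r)^2}<1\quad(r>2).
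\end{equation}
Since $\lambda\geq4$, we have $\lambda-2wk>2$ for every $l\geq2$. The same spectral argument applies to the positive axial energy (\ref{Qax}), as is known \cite{ABS}.

\medskip
\noindent\textbf{Result 2.} \emph{For all $M,\eta>0$ and all $A$ in the range (\ref{range}), every gravitational QNM with $l\geq2$, whether axial or polar and including the scalaron, has ${\rm Im}\,\omega<0$.}

\subsection{The dipole}

For $l=1$ we have $\lambda=0$, and Eq.~(\ref{m2}) involves only $\chi$. The gauge transformations that preserve the form (\ref{RW}) are generated by $\Xi\,(\partial_\theta Y)\partial_\theta-\rho^2Y\tilde\nabla\Xi$, where $\Xi(t,u)$ obeys $\ddot\Xi=N\cL\Xi$. They produce $p=-\Xi$, $m=-\rho^2N\Xi'$ and $\chi=0$. A mode with $\chi\neq0$ is therefore physical.

Given a growing mode $\chi$, Eq.~(\ref{m1}) has a unique solution $p$ that decays at both ends, because $\Omega^2-N\cL$ is a strictly positive operator. The resulting perturbation is regular on the future horizons. Indeed, near the event horizon $K$, $\varphi$, $NJ$, $NH$ and $Z=H-\dot J$ are $e^{\Omega(t+x)}$ times smooth functions of $u$. Regularity in ingoing coordinates requires only that $Z=O(N)$. Equations~(\ref{e1}) and (\ref{e3}) give
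\[
(\partial_t+\partial_x)(NZ)=N(K_x-\dot K+4N\phi'\varphi)=O(N^2),
\]
that is, $(2\Omega+N')Z=O(N)$, as required. The cosmological horizon is treated in the same way.

By Eq.~(\ref{D}), $\sS_{22}=\sigma'/\sigma$ with $\sigma\propto\phi'/D$. For the solution (\ref{h}) we may take
\begin{equation}
\sigma=\frac rd,\qquad d=1+\frac{3r}{2}+\frac{r^3}{12\eps},\qquad (\sigma^2)_r=\frac{r(6\eps-r^3)}{3\eps d^3}.
\end{equation}
With $\chi=\sigma g$, Eq.~(\ref{Q}) becomes
\begin{equation}\label{Q1}
Q_1=\int_{r_h}^{r_c}\left[r^4FG\,\sigma^2g_r^2-w\,(\sigma^2)_r\,g^2\right]dr .
\end{equation}
Let $\eps\leq1/50$ and $r_1=(6\eps)^{1/3}$, so that $r_{\rm ph}<3\eps<6\eps<r_1$. The coefficient of $g^2$ is negative only for $r_{\rm ph}<r<r_1$.

\subsubsection{Existence of a single threshold}

First suppose that $r_c\leq r_1$, which is the case for $A$ near $A_N$. For $r\leq6\eps$ we have $r\leq0.12$ and $r^3\leq0.0864\,\eps$. Hence
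\begin{equation}
r\frac{d}{dr}\ln(\sigma^2)_r=1-\frac{3r^3}{6\eps-r^3}-\frac{3rd_r}{d}>1-0.05-0.61>0,
\end{equation}
and $(\sigma^2)_r$ is positive and increasing on $(0,6\eps]$. Take $g=1$. If $r_c\leq6\eps$, we use $-2w=r^4FG_r$ and integrate by parts:
\[
Q_1=-\frac12\int_{r_h}^{r_c}G\,\left[r^4F(\sigma^2)_r\right]_r\,dr<0 .
\]
If $6\eps<r_c\leq r_1$, we use $w\geq r-3\eps$ and $r_h<3\eps$:
\[
-Q_1\geq\int_0^{6\eps}(r-3\eps)(\sigma^2)_r\,dr>0 .
\]
The last inequality holds because $r-3\eps$ is odd about the midpoint and $(\sigma^2)_r$ increases. So the dipole is unstable whenever $r_c\leq r_1$.

Now suppose that $r_c\geq r_1$, and increase $A$. Then $G$ increases and the interval $[r_h,r_c]$ widens. On the added pieces both terms of Eq.~(\ref{Q1}) are nonnegative, so $Q_1[g]$ cannot decrease. Instability at one value of $A$ thus implies instability at all smaller values. Since $Q_1<0$ is an open condition, the unstable values form an interval $A_N<A<A_1(\eps)$, with $A_1\leq A_{\rm crit}$.

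\subsubsection{The threshold for small $M/\eta$}

Put $g=y/\rho$ in Eq.~(\ref{Q1}). An integration by parts and Eq.~(\ref{id}) give
\begin{equation}\label{PU}
Q_1=\int_{r_h}^{r_c}(Py_r^2+Uy^2)\,dr,\qquad P=\frac{hr^2}{d^2},\qquad U=\frac{r^2}{d^2}\left[\frac{N_r}{F}\left(\frac2r+\frac{1}{2F}-\frac{d_r}{d}\right)-\frac{3h}{4F^2}\right].
\end{equation}
Let $A=a\eps$ with $a$ fixed, let $\eps\to0$, and write $\ell=\ln(1/\eps)$. Equation~(\ref{h}) gives $r_h=2\eps[1+O(\eps)]$, $r_c=O(\ell^{-1/2})$ and, between the horizons,
\begin{equation}\label{Nr}
N_r=\frac{2\eps}{r^2}+r\left(2\ln\frac Ar-1\right)+O(\eps+r^2\ell).
\end{equation}
Let $y$ be the solution of $(Py_r)_r=Uy$ that is regular at $r_h$, and let $\mu=Py_r/y$. We split the interval at $r_a=\eps^{1/2}$ and $r_b=\eps^{1/4}$.

\emph{Inner region.} On $[r_h,r_a]$ we have $P=r(r-r_h)$ and $U=2r_h/r$, each with relative error $O(\eps^{1/2}\ell)$. Both are positive, so $y$ has no zero. Moreover, $\mu(r_a)$ is the minimum of the integral (\ref{PU}) over this region among functions equal to one at $r_a$. It is therefore given by the approximate problem, with the same relative error. The regular solution of that problem is ${}_2F_1(i\sqrt2,-i\sqrt2;1;1-r_h/r)$. Its behavior at unit argument (Eqs.~15.1.20, 15.2.1, 15.3.10 and 6.3.17 of \cite{AS}) gives
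\begin{equation}\label{inner}
\mu(r_a)=4\eps\left[\ln\frac{r_a}{2\eps}-2c_0+o(1)\right],\qquad c_0=\sum_{q=1}^\infty\frac{2}{q(q^2+2)}\simeq0.9683 .
\end{equation}

\emph{Middle region.} On $[r_a,r_b]$ put $s=(r/r_*)^3$, with $r_*=(12\eps)^{1/3}$. Up to terms whose integral is $O(\eps^{4/3}\ell)$,
\begin{equation}
U=\frac{1}{(1+s)^2}\left\{\left[\frac{2\eps}{r}+r^2\left(2\ln\frac Ar-1\right)\right]\frac{2-s}{1+s}-\frac{3r^2}{4}\right\}.
\end{equation}
We use $r^2dr=4\eps\,ds$ and, with $s_a=s(r_a)\to0$, the integrals
\[
\int_{s_a}^\infty\frac{(2-s)\,ds}{s(1+s)^3}=-2\ln s_a-\frac72+o(1),\quad \int_0^\infty\frac{(2-s)\,ds}{(1+s)^3}=\frac12,\quad \int_0^\infty\frac{(2-s)\ln s\,ds}{(1+s)^3}=-\frac32 .
\]
The three terms of $U$ then give
\begin{equation}\label{middle}
\frac{1}{4\eps}\int_{r_a}^{r_b}U\,dr=\left(\ln\frac{r_*}{r_a}-\frac{7}{12}\right)+\left(\ln\frac{A}{r_*}+\frac12\right)-\frac34+o(1)=\ln\frac{A}{r_a}-\frac56+o(1).
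\end{equation}
In this region $\int|U|\,dr=O(\eps\ell)$ and $\int dr/P=O(\eps^{-3/4})$. The Riccati equation $\mu_r=U-\mu^2/P$ therefore keeps $\mu=O(\eps\ell)$, and its quadratic term contributes only $O(\eps^{5/4}\ell^2)$. Thus $y$ has no zero up to $r_b$, and Eqs.~(\ref{inner}) and (\ref{middle}) add to
\begin{equation}\label{mub}
\mu(r_b)=4\eps\left[\ln\frac{a}{a_1}+o(1)\right],\qquad a_1=2\exp\left(\frac56+2c_0\right)\simeq31.9 .
\end{equation}

\emph{Outer region.} On $[r_b,r_c]$ we have $2+r/(2F)-rd_r/d=-1+o(1)$, $N_r\leq-r\ell$ and $h\leq1+o(1)$. Hence $0\leq U=O(\eps^2\ell/r^4)$, and $\int U\,dr=o(\eps)$.

For any trial function $\tilde y$, the part of $Q_1$ coming from $[r_h,r_b]$ equals
\[
\int_{r_h}^{r_b}P\left(\tilde y_r-\frac{y_r}{y}\tilde y\right)^2dr+\mu(r_b)\,\tilde y(r_b)^2 .
\]
If $a>a_1$, this part and the outer part are both nonnegative for small $\eps$. If $a<a_1$, we take $\tilde y=y$ up to $r_b$ and continue it as a constant, which gives $Q_1=y(r_b)^2[\mu(r_b)+o(\eps)]<0$. This determines the limit of $A_1/\eps$.

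\medskip
\noindent\textbf{Result 3.} \emph{For $M/\eta\leq1/50$ there is a threshold $A_1\in(A_N,A_{\rm crit}]$ such that a growing dipole mode exists if and only if $A<A_1$. As $M/\eta\to0$,}
\begin{equation}\label{thr}
A_1=\left[2e^{5/6+2c_0}+o(1)\right]\frac M\eta\simeq31.9\,\frac M\eta .
\end{equation}

The tables of \cite{GCH} use $\eta=1000M$ and $A=0.0015$. This value of $A$ is about twenty times smaller than the leading term of Eq.~(\ref{thr}), although we have not bounded the remainder at this finite $M/\eta$.

\subsection{The monopole}

For $l=0$, the gauge-invariant amplitude $\chi=\delta\phi-z\,\delta\rho/\rho$ obeys the radial equation of \cite{BFZ}. In our notation this is $\ddot\chi=N[\cL\chi-(W_s-2/\rho^2)\chi]$, which is also Eq.~(\ref{m2}) at $L=0$. For the solution (\ref{h}), $z=\sqrt3\,r/(2+3r)$ is smooth and positive. With $\chi=zy$, Eq.~(\ref{Ws}) gives
\begin{equation}\label{Q0}
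Q_0=\int_{r_h}^{r_c}\left[r^2Fhz^2y_r^2-2z(wz)_r\,y^2\right]dr .
\end{equation}
For $y=1$ this equals $-[wz^2]_{u_h}^{u_c}-\int z^2du$, which is negative because $w(u_h)<0<w(u_c)$. So every member of the family has a growing mode, as do the solutions of \cite{TMN}.

By Sturm's theorem, the number $n_0$ of growing modes equals the number of zeros of the solution of
\begin{equation}\label{zero}
(r^2Fhz^2y_r)_r+2z(wz)_r\,y=0
\end{equation}
that is regular at $r_h$. Fix $A<1/e$, a large constant $C$ and a small constant $\delta$, and let $\eps\to0$. On $[C\eps,\delta]$ the two coefficients are $\frac34r^4$ and $3r^2$, with relative errors $O(r+\eps/r)$. The unperturbed equation has the solutions $r^{(-3\pm i\sqrt7)/2}$. The errors have a bounded integral with respect to $\ln r$, so they shift the Pr\"ufer phase by $O(1)$. On $[r_h,C\eps]$, in the variable $r/\eps$, and on $[\delta,r_c]$, the equation converges to a fixed one that is nonoscillatory at the horizon. These two regions contain $O(1)$ zeros.

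\medskip
\noindent\textbf{Result 4.} \emph{The monopole is unstable throughout the range (\ref{range}). At fixed $A<1/e$ and for $\eta/M\to\infty$, the number of growing modes is}
\begin{equation}
n_0=\frac{\sqrt7}{2\pi}\ln\frac\eta M+O(1).
\end{equation}

\section{Evolution of perturbations on the $f(R)$ black hole geometry}\label{sec5}

Equation~(\ref{Q}) also controls solutions that are not modes. For smooth, compactly supported initial data, Eq.~(\ref{master}) conserves
\begin{equation}
E=\int\rho^2|\dot\Phi|^2dx+Q[\Phi].
\end{equation}
For the solution (\ref{h}) and $l\geq2$, the last two terms in Eq.~(\ref{Q}) define a continuous positive definite form on $[u_h,u_c]$. The matrix $\sS$ is bounded there. It follows that
\begin{equation}
\int_{u_h}^{u_c}\left(|\Phi|^2+N|\Phi'|^2\right)du\leq C_lE\qquad\text{for all }t,
\end{equation}
where $C_l$ depends only on $l$ and the background. By the one-dimensional Sobolev inequality, $\Phi$ is bounded uniformly in time on every compact part of the static region. Equation~(\ref{Qax}) gives the same conclusion in the axial sector.

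Spherical data that overlap with a growing mode increase exponentially, and the growth does not become slow in the Schwarzschild limit. For $\eta\to\infty$ at fixed $M$ and $A$, we have $\zeta\to1/r$. By Eq.~(\ref{Ws}), the monopole potential in Schr\"odinger form converges locally to
\begin{equation}
V_0=\left(1-\frac{2M}{r}\right)\left(\frac{6M}{r^3}-\frac{2}{r^2}\right).
\end{equation}
Set $M=1$ and take $\psi=r^2e^{-r/4}\sqrt{1-2/r}$. With $s=r-2$, the Rayleigh quotient is
\begin{equation}
\frac{\int_0^\infty\left[\frac{1}{16}s^2(6-s)^2+4s-2s^2-1\right]e^{-s/2}ds}{\int_0^\infty(s+2)^4e^{-s/2}ds}=-\frac{3}{1040}<-\frac{1}{400}.
\end{equation}
The strict inequality survives a cutoff of $\psi$, and hence holds for all sufficiently large $\eta$. The fastest mode then has an $e$-folding time below $20M$. This is comparable to the damping time, about $11M$, of the fundamental quadrupole mode of the Schwarzschild black hole.

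\section{Concluding remarks}\label{sec6}

We have analyzed the polar and axial perturbations of the generalized Schwarzschild-de Sitter black hole of $f(R)$ gravity. The main tool is the identity (\ref{Q}), which requires neither a choice of $f$ nor a decoupling of the scalaron from the metric. It gives the criterion (\ref{crit}), which can be applied to other black holes with monotonic $F$, and equally to Einstein-scalar black holes with monotonic hair.

For the solution studied in \cite{GCH}, all gravitational QNMs with $l\geq2$ are damped, for every parameter value in the de Sitter-type regime. The black hole is nevertheless unstable. Its monopole always has growing modes, and for $M/\eta\leq1/50$ its dipole has one exactly below the threshold $A_1$. Neither instability is visible in test fields or axial perturbations. The closeness of those spectra to the Schwarzschild spectrum therefore does not make the solution a viable model of a long-lived black hole.

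Several questions remain. The criterion (\ref{crit}) is sufficient, and we do not claim that it is necessary. We have not classified the dipole for $M/\eta>1/50$, treated the regime $\Gamma\geq0$, or computed the values of the damped polar frequencies. The last of these can be done directly from Eqs.~(\ref{m1}) and (\ref{m2}). The nonlinear outcome of the instabilities depends on how $f$ is continued beyond the curvatures present in the background, and is also left for future work.

\end{document}
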